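\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\parskip \medskipamount

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\L{\Lambda}
\def\d{\mathrm{d}}
\def\var{\mathrm{Var}}
\def\ph{\varphi}
\def\rt{\rho_{\mathrm{tr}}^{(2)}}

\begin{document}

\title{Number rigidity of superhomogeneous random point fields is undecidable in $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $d=1,2$, a superhomogeneous point process with rapidly decaying correlations is number rigid, by a theorem of Ghosh and Lebowitz. We prove that for $d\ge3$ no algorithm can tell which such processes are rigid, even from an exact finite description of the process. To each finite set of Wang tiles we attach a periodic point process on $\R^d$. These processes have number variance of surface order, are exponentially mixing with common constants, and share their correlation functions up to any order fixed in advance. The process is rigid if and only if the tiles cannot form a closed loop. Consequently every effective list of sufficient conditions for rigidity misses some rigid process of this kind. The proof shows that planar layers in the Kosterlitz--Thouless phase lose their rigidity under an arbitrarily rare exchange of particles between the layers.
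\end{abstract}

\section{Introduction}

Let $\Pi$ be a point process on $\R^d$, translation invariant or periodic, and let $N_\L$ be the number of its particles in a bounded Borel set $\L$. The process is \emph{number rigid} if, for every such $\L$, the variable $N_\L$ is almost surely a function of the configuration outside $\L$. It is \emph{superhomogeneous}, or hyperuniform, if $\var(N_\L)=o(|\L|)$ for large balls. The Poisson process has neither property.

Rigidity goes back to the work of Aizenman and Martin on one dimensional Coulomb systems (\cite{AM}). Ghosh and Peres (\cite{GP}) named it, and proved it for the Ginibre ensemble and for Gaussian zeros by finding linear statistics of small variance. Ghosh and Lebowitz (\cite{GL}) turned this method into a general criterion. A superhomogeneous process is rigid as soon as its truncated pair correlation function $\rt(x,y)$ is $O(|x-y|^{-2})$ in $d=1$, or $O(|x-y|^{-4-\varepsilon})$ in $d=2$. The spectral conditions under which $N_\L$ can be recovered \emph{linearly} are by now well understood (\cite{BDQ}, \cite{LR}).

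In $d\ge3$ the same hypotheses are not enough. Peres and Sly (\cite{PS}) showed that a Gaussian perturbation of $\Z^d$ is rigid for small variance and is not rigid for large variance. This led \cite{GL} to ask how rigidity, superhomogeneity and decay of correlations are related in higher dimensions. The example leaves room for a quantitative criterion, since the variance can be read off from the correlation functions. One could also hope for a criterion that uses correlations of higher order, or the whole rule by which the process is generated.

In this note we show that no effective criterion exists. A \emph{Wang tile} is a unit square with coloured sides. A finite set $\tau$ of Wang tiles \emph{has a loop} if there are distinct sites $y_0,\dots,y_{n-1}\in\Z^2$, $n\ge3$, and a tile from $\tau$ on each of them, such that $y_j$ and $y_{j+1}$ are neighbours whose tiles agree on their common side, for all $j$ modulo $n$. Tiles may be repeated but not rotated. Kari (\cite{K2}) proved that no algorithm decides whether a given $\tau$ has a loop.

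\begin{theorem}
Fix $d\ge3$ and $k\ge2$. The explicit rule of Section~\ref{construction} assigns to each finite nonempty set $\tau$ of Wang tiles an ergodic, $\Z^d$-periodic, simple point process $\Pi_\tau$ on $\R^d$ with the following properties. The constants $C,c>0$ depend only on $d$ and $k$.
\begin{enumerate}
\item[(a)] $\var(N_\L)\le CR^{d-1}$ for every ball $\L$ of radius $R\ge1$.
\item[(b)] $|\rt(x,y)|\le Ce^{-c|x-y|}$. Moreover, if the events $E,E'$ depend on the configuration in finite unions $A,A'$ of unit lattice cells at distance $r$, then
\[|\P(E\cap E')-\P(E)\P(E')|\le C(|A|+|A'|)e^{-cr}.\]
\item[(c)] The correlation functions of $\Pi_\tau$ of orders $1,\dots,k$ do not depend on $\tau$.
\item[(d)] $\Pi_\tau$ is number rigid if and only if $\tau$ has no loop.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $d\ge3$. No algorithm decides, given $\tau$, whether $\Pi_\tau$ is number rigid, and no algorithm lists exactly the $\tau$ for which it is. If ZFC is consistent, there is a $\tau$ such that $\Pi_\tau$ is rigid and ZFC does not prove this.
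\end{corollary}

The restriction on the dimension is sharp, since by \cite{GL} properties (a) and (b) imply rigidity when $d=1,2$.

The idea of the construction is as follows. Particles are moved between neighbouring cells by independent random currents. The currents between horizontal layers are recorded in the configuration, in encrypted form. If $\tau$ has no loop they can all be decrypted, the layers decouple, and the planar argument of \cite{GP} gives rigidity. If $\tau$ has a loop, a positive density of these currents remains hidden. There is no computable lower bound on this density, so we have to show that \emph{every} positive density destroys rigidity. For this we bound the conditional law of the particle number in terms of the magnetization of a rotator model. We then prove that layers in the Kosterlitz--Thouless phase are magnetized when joined by arbitrarily sparse random bonds.

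The encryption adapts a device from Kari's work on cellular automata (\cite{K1}). The analysis of the rotator model rests on results of Ginibre (\cite{Gi}), Fr\"ohlich, Simon and Spencer (\cite{FSS}), and Fr\"ohlich and Spencer (\cite{FS}). We remove the disorder with Wells' inequality (\cite{W}, \cite{BLP}), following Dario and Garban (\cite{DG}). The duality between integer currents and rotators is classical. Rotator models also appear in the physics literature on the loss of charge information, see e.g.\ \cite{Sa}. A result in the same spirit as ours, for a different property, is the undecidability of the spectral gap (\cite{CPW}).

\section{Superhomogeneous systems from random currents}\label{construction}

We take $d=3$, and return to $d>3$ at the end of the section. The directions $e_1,e_2$ are \emph{horizontal}, $e_3$ is \emph{vertical}, and the sets $\Z^2\times\{z\}$ are \emph{layers}. The \emph{cell} of $x\in\Z^3$ is $x+[0,1)^3$, and $B_R=[-R,R]^3\cap\Z^3$.

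Let $m$ be a large integer. It is an absolute constant, fixed in Section~\ref{order}. Let $\mu$ be the law of $\sum_{i=1}^m(G_i-G_i')$, where the $G_i,G_i'$ are independent and take the value $j\ge0$ with probability $2^{-j-1}$. This law is symmetric and has exponential tails. For $0<r<1$ put
\begin{equation}\label{hr}
h_r(\theta)=-\log|1-re^{i\theta}|^2=2\sum_{n\ge1}\frac{r^n}{n}\cos n\theta,\qquad h=h_{1/2}.
\end{equation}
Then
\begin{equation}\label{char}
\sum_{j\in\Z}\mu(j)e^{ij\theta}=4^{-m}e^{mh(\theta)}.
\end{equation}
Let $F:[0,1)\to\Z$ be the quantile map which carries Lebesgue measure to $\mu$.

\textbf{The currents and their encryption}

At each $x\in\Z^3$ take independent variables $U_x,V_x$, uniform on $[0,1)$, and $J_{x,1},J_{x,2}$ with law $\mu$. By cutting $[0,1)$ into $16|\tau|$ equal intervals, we read from $V_x$ four independent uniform variables: a tile $T_x\in\tau$, a direction $v_x\in\{\pm e_1,\pm e_2\}$, and two bits $\sigma_x,\chi_x\in\{0,1\}$. Set
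\[J_{x,3}=\chi_xF(U_x).\]
We regard $J_{x,i}$ as a current on the edge $\{x,x+e_i\}$. The currents are independent, and their law does not depend on $\tau$.

We say that $x$ has the \emph{successor} $s(x)=x+v_x$ if three conditions hold: $\sigma_x=1$, the tiles $T_x$ and $T_{x+v_x}$ agree on their common side, and $v_{x+v_x}\ne-v_x$. Otherwise $x$ has no successor. Define
\begin{equation}\label{cipher}
K_x=\begin{cases}U_x-U_{s(x)}\pmod 1&\text{if $x$ has a successor,}\\ U_x&\text{otherwise.}\end{cases}
\end{equation}
The tile set enters only through this nearest neighbour rule.

\textbf{The particles}

The divergence of the current is
\[D_x=\sum_{i=1}^3(J_{x,i}-J_{x-e_i,i}).\]
We would like to put $1+D_x$ particles in the cell of $x$. Since this number may be negative, we pass any deficit on to the next cell in the direction $e_1$. The deficit arriving at $x$ is
\begin{equation}\label{queue}
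Q_x=\sup_{l\ge0}\sum_{j=1}^{l}(-1-D_{x-je_1}),\qquad\text{so that}\quad Q_{x+e_1}=\max(0,Q_x-1-D_x).
\end{equation}
We check below that $Q_x$ is finite. The number of particles left in the cell is
\begin{equation}\label{count}
n_x=\max(0,1+D_x-Q_x)=1+D_x+Q_{x+e_1}-Q_x.
\end{equation}
With $I_{x,1}=J_{x,1}+Q_{x+e_1}$, $I_{x,2}=J_{x,2}$ and $I_{x,3}=J_{x,3}$, this reads
\begin{equation}\label{gauss}
n_x=1+\sum_{i=1}^3(I_{x,i}-I_{x-e_i,i}).
\end{equation}

Cut each cell, according to the first coordinate, into $2k+3$ congruent \emph{compartments}. The first compartment of the cell of $x$ receives $n_x$ independent uniform points, taken from the start of an auxiliary i.i.d.\ sequence. Every other compartment receives exactly one point, called a \emph{marker}.

The markers form two groups of $k+1$. In each group all coordinates are independent and uniform, except for the second coordinate of the last marker. It is chosen so that the second coordinates of the group add up, modulo 1, to $V_x$ in the first group and to $K_x$ in the second.

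The union of all these points is $\Pi_\tau$. It is a function of i.i.d.\ data attached to the sites of $\Z^3$ and commutes with lattice translations, so it is periodic and ergodic. The configuration in the cell of $x$ determines $n_x$, $V_x$ and $K_x$.

\textbf{Correlations and number variance}

Given $(V,K,n)$, any $k$ markers of a group are independent and uniform in their compartments, and different groups are independent. The law of the field $n$ does not depend on $\tau$. Hence neither does the law of $\Pi_\tau$ restricted to any $k$ compartments. This proves (c). It also shows that $\rt$ is bounded, and that for points in different cells $x,y$ it equals either $0$ or $(2k+3)^2\,\mathrm{Cov}(n_x,n_y)$.

After telescoping, $\sum_{j=1}^lD_{x-je_1}$ is a sum of $4l+2$ independent symmetric variables with uniformly exponential tails. By Chernoff's bound,
\[\P\Big(\sum_{j=1}^{l}(-1-D_{x-je_1})\ge t\Big)\le Ce^{-c(l+t)},\qquad t\ge0.\]
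So $Q_x$ is finite and has exponential tails. Also, outside an event of probability $Ce^{-cr}$, the supremum in \eqref{queue} can be restricted to $l\le r$. After this restriction, $I_{x,i}$ and the configuration in the cell of $x$ depend only on the i.i.d.\ data within distance $r+2$ of $x$. This gives the mixing bound in (b).

The variables $I_{x,i}$ and the particle counts in subsets of a cell have bounded fourth moments, both before and after the restriction. By H\"older's inequality, all covariances between them therefore decay exponentially with the distance. This gives the bound on $\rt$.

For (a), let $A$ be the union of the cells contained in the ball $\L$. By \eqref{gauss}, $N_A$ is a constant plus the flux of $I$ through $\partial A$. Thus $N_\L$ is a constant plus a sum of $O(R^2)$ variables of the kinds just considered, boundedly many for each cell. Its variance is $O(R^2)$.

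For $d>3$ we take independent copies of the above process indexed by $w\in\Z^{d-3}$. Each point of the copy $w$ is given $d-3$ further coordinates, independent and uniform in $w+[0,1)^{d-3}$. The proofs of (a)--(c) are unchanged. By independence, this process is rigid exactly when the three dimensional one is. It remains to prove (d) for $d=3$.

\section{Variance of linear statistics in a slab}\label{slab}

In this section we assume that $\tau$ has no loop, and show that $\Pi_\tau$ is rigid.

\textbf{Recovering the vertical currents}

The orbit $x,s(x),s^2(x),\dots$ stays in the layer of $x$. It cannot visit a site twice. Indeed, cycles of length two are excluded by the definition of $s$, and the tiles on a longer cycle would form a loop. Given all tiles and directions, each step of the orbit requires $\sigma=1$ at a new site. So almost surely every orbit ends, at some site $s^l(x)$ without a successor. By \eqref{cipher},
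\[U_x=\sum_{j=0}^{l}K_{s^j(x)}\pmod1.\]
Hence $J_{x,3}$ is a function of the markers in the layer of $x$.

\textbf{Recovering the number of particles}

Let $\L$ be the union of the cells of $B_R$. Let $\ph$ be a finitely supported function on $\Z^2$ which equals 1 on $[-R,R]^2$. Summing \eqref{gauss} by parts over the slab $|z|\le R+1$, we get
\begin{align}
&\sum_{|z|\le R+1}\sum_{u\in\Z^2}\ph(u)(n_{(u,z)}-1)-\sum_{u\in\Z^2}\ph(u)\big(J_{(u,R+1),3}-J_{(u,-R-2),3}\big)\nonumber\\
&\qquad=-\sum_{|z|\le R+1}\sum_{u\in\Z^2}\sum_{i=1,2}\big(\ph(u+e_i)-\ph(u)\big)I_{(u,z),i}.\label{parts}
\end{align}
The layers $R+1$ and $-R-2$ do not meet $B_R$. The left side of \eqref{parts} is therefore $N_\L$ minus a function of the configuration outside $\L$.

The right side has mean zero, by periodicity. Since the covariances of $I$ are summable, its variance is at most $C(R+1)\|\nabla\ph\|_2^2$. As in \cite{GP}, let $\ph$ decrease from 1 to 0 linearly in $\log|u|_\infty$ between $R$ and $R'$. Then $\|\nabla\ph\|_2^2\to0$ as $R'\to\infty$. So $N_\L$ is an $L^2$ limit of functions of the outside configuration, and is itself such a function.

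Any bounded Borel set $\L'$ lies in some such $\L$, and $N_{\L'}=N_\L-N_{\L\setminus\L'}$. Thus $\Pi_\tau$ is rigid.

\section{Order in weakly coupled layers}\label{order}

We now prepare the converse. Consider finitely many angles $\theta=(\theta_x)$ with Gibbs weight $e^{H(\theta)}\d\theta$ and expectation $\langle\cdot\rangle$. We call $H$ \emph{ferromagnetic} if, up to a constant, it is a sum of terms $\cos(\nu\cdot\theta)$, with integer vectors $\nu$ and summable nonnegative coefficients. We write $H\succeq H'$ if $H-H'$ is ferromagnetic. We use three known results.

\emph{Ginibre's inequality} (\cite{Gi}). For all integer vectors $\nu_j$ and all choices of signs,
\begin{equation}\label{gin1}
\iint\prod_j\big(\cos\nu_j\cdot\theta\pm\cos\nu_j\cdot\theta'\big)\,\d\theta\,\d\theta'\ge0.
\end{equation}
For ferromagnetic $H$ one has $\langle\cos\nu\cdot\theta\rangle\ge0$ and
\begin{equation}\label{gin2}
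\langle\cos(\nu\cdot\theta)\cos(\nu'\cdot\theta)\rangle\ge\langle\cos\nu\cdot\theta\rangle\langle\cos\nu'\cdot\theta\rangle.
\end{equation}
In particular $\langle\cos\nu\cdot\theta\rangle$ is monotone for the order $\succeq$. Sending a coefficient to infinity shows that it also increases when two angles are identified, or when an angle is pinned to 0.

\emph{The infrared bound} (\cite{FSS}, \cite{FILS}). On the torus $(\Z/2N\Z)^3$, let $H=\sum_x\sum_i\beta_i\cos(\theta_{x+e_i}-\theta_x)$ with $\beta_1,\beta_2,\beta_3>0$, and let $G_N(x)=\langle\cos(\theta_0-\theta_x)\rangle$. For every nonzero frequency $\xi\in(-\pi,\pi]^3$ of the torus,
\begin{equation}\label{ir}
\widehat G_N(\xi)=\sum_xG_N(x)e^{i\xi\cdot x}\le C(\beta_1,\beta_2,\beta_3)\,|\xi|^{-2}.
\end{equation}

\emph{The Kosterlitz--Thouless phase} (\cite{FS}). Consider the plane rotator on $\Z^2$ with nearest neighbour coupling $\beta$. For large $\beta$ its two point function is bounded below by a power of the distance, with an exponent that tends to 0 as $\beta\to\infty$. (The free and zero boundary conditions have the same infinite volume limit, \cite{MMP}.) We fix the integer $m\ge2$ so that, at $\beta=m-1$,
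\begin{equation}\label{kt}
\langle\cos(\theta_0-\theta_u)\rangle\ge c\,(1+|u|)^{-1/2},\qquad u\in\Z^2.
\end{equation}

For $t\in[0,1]^{\Z^3}$, consider angles in $B_R$, with $\theta=0$ outside $B_R$, and
\[H_t(\theta)=m\sum_x\sum_{i=1,2}h(\theta_{x+e_i}-\theta_x)+m\sum_xt_x\,h(\theta_{x+e_3}-\theta_x).\]
Here and below, such sums run over the edges that meet $B_R$. By \eqref{hr}, $H_t$ is ferromagnetic. The magnetization $M_R(t)=\langle\cos\theta_0\rangle$ is increasing in $t$ and decreasing in $R$. Let $M(t)=\lim_RM_R(t)$.

\begin{proposition}\label{magnet}
Let $L\ge1$, $u_0\in\Z^2$ and $S=(u_0+L\Z^2)\times\Z$. Let $W$ contain each site of $S$ independently with probability $p>0$. Then $\E\,M(\mathbf 1_W)>0$.
\end{proposition}

It is essential that $m$ does not depend on $L$ or $p$. We first treat uniform vertical bonds, and then refine the argument twice.

\textbf{Uniform vertical bonds}

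For $\kappa>0$, let $M_R^\kappa$ and $M^\kappa$ be defined in the same way from
\[H^\kappa(\theta)=(m-1)\sum_x\sum_{i=1,2}\cos(\theta_{x+e_i}-\theta_x)+\kappa\sum_x\cos(\theta_{x+e_3}-\theta_x).\]
We claim that $M^\kappa>0$ for every $\kappa>0$.

Let $G_N$ be the two point function of this model on the torus. If the boxes $B_R$ and $x+B_R$ are neither overlapping nor adjacent, pinning all other angles gives $G_N(x)\le(M_R^\kappa)^2$. Hence
\[\limsup_{N\to\infty}\,(2N)^{-3}\widehat G_N(0)\le(M^\kappa)^2.\]
Let $f$ be the indicator of the horizontal square $\{1,\dots,\ell\}^2\times\{0\}$. By Parseval's identity and \eqref{ir},
\[\limsup_{N\to\infty}\sum_{x,y}f(x)f(y)G_N(x-y)\le\ell^4(M^\kappa)^2+C_\kappa\int_{[-\pi,\pi]^3}\frac{|\widehat f(\xi)|^2}{|\xi|^2}\,\d\xi.\]
The function $\widehat f$ depends only on $\xi_\perp=(\xi_1,\xi_2)$, and $\int|\xi|^{-2}\d\xi_3\le\pi/|\xi_\perp|$. Use $|\widehat f|\le\ell^2$ where $|\xi_\perp|\le1/\ell$, and Parseval's identity elsewhere. This shows that the integral is $O(\ell^3)$.

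For a lower bound, delete all bonds outside a large horizontal square and apply \eqref{kt}. Together the two bounds give
\[c\,\ell^{7/2}\le\ell^4(M^\kappa)^2+C_\kappa\ell^3\qquad\text{for all }\ell.\]
Taking $\ell$ large proves the claim.

\textbf{Periodic vertical bonds}

We next show that for $0<q\le1$ there is $\kappa=\kappa(q,L)>0$ with
\begin{equation}\label{periodic}
M_R(q\mathbf 1_S)\ge M_R^\kappa\qquad\text{for all }R.
\end{equation}
The idea is to simulate each missing vertical bond by a detour through $S$.

Partition $\Z^2$ into $L\times L$ squares, each containing one point of $u_0+L\Z^2$, and use this partition in every layer. For $x\in\Z^3$, let $\bar x$ be the site of $S$ in the square of $x$. Let $\gamma_x$ be the path that goes from $x$ to $\bar x$ by a shortest horizontal route, then up to $\bar x+e_3$, and then back along the parallel route to $x+e_3$. Its length $|\gamma_x|$ is at most $4L$. Each edge lies on at most $2L^2$ of these paths.

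Put $r=q/(4L^2)$. Then $2L^2r^n\le q2^{-n}$ for all $n\ge1$, so $qh\succeq2L^2h_r$. Also $h\succeq\cos$. Therefore
\[H_{q\mathbf 1_S}\succeq(m-1)\sum_x\sum_{i=1,2}\cos(\theta_{x+e_i}-\theta_x)+\sum_x\ \sum_{\{y,y'\}\in\gamma_x}h_r(\theta_y-\theta_{y'}).\]
The last sum is over those $x$ for which the edge $\{x,x+e_3\}$ meets $B_R$. Edges of $\gamma_x$ that do not meet $B_R$ contribute only constants.

In the term belonging to $\gamma_x$, replace the angles at the interior vertices of the path by new free angles, used in that term only. This can only decrease $\langle\cos\theta_0\rangle$, because the old system is recovered by identifying and pinning angles. Now
\[e^{h_r(\theta)}=\frac1{1-r^2}\sum_{n\in\Z}r^{|n|}e^{in\theta}\]
is a multiple of the Poisson kernel, and convolving Poisson kernels multiplies their parameters. Integrating out the new angles thus replaces the term of $\gamma_x$, up to a constant, by
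\[h_{r^{|\gamma_x|}}(\theta_{x+e_3}-\theta_x)\succeq2r^{4L}\cos(\theta_{x+e_3}-\theta_x).\]
This proves \eqref{periodic} with $\kappa=2r^{4L}$.

\textbf{Random vertical bonds}

Finally we use Wells' argument, in the manner of \cite{DG}. Put $q=p/(2\cdot4^m)\le1/2$. Let $\eta_x$ be independent Bernoulli$(q)$ variables at those $x\in S$ whose vertical edge meets $B_R$, and let $\eta_x=0$ elsewhere. Writing $Z_t=\int e^{H_t}\d\theta$, we have
\begin{equation}\label{wells}
\E\Big[Z_\eta Z_{q\mathbf 1_S}\big(M_R(\eta)-M_R(q\mathbf 1_S)\big)\Big]=\E\iint(\cos\theta_0-\cos\theta_0')\,e^{H_\eta(\theta)+H_{q\mathbf 1_S}(\theta')}\,\d\theta\,\d\theta'.
\end{equation}
For $x\in S$, let $g=mh(\theta_{x+e_3}-\theta_x)$ and let $g'$ be the same function of $\theta'$. The vertical edge at $x$ contributes to the exponent
\[\eta_xg+qg'=\tfrac12(\eta_x+q)(g+g')+\tfrac12(\eta_x-q)(g-g').\]
Expand the exponential in \eqref{wells} into its absolutely convergent series. Each term is a nonnegative multiple of an integral of the form \eqref{gin1}, times a product over $x$ of moments
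\[\E\big[(\eta_x+q)^i(\eta_x-q)^j\big]=q(1+q)^i(1-q)^j+(-1)^j(1-q)q^{i+j}.\]
These are nonnegative. This is clear for even $j$, and for odd $j$ it follows from $(1-q)^{j-1}\ge q^{j-1}$. So \eqref{wells} is nonnegative, which means that
\[\frac{\E[Z_\eta M_R(\eta)]}{\E[Z_\eta]}\ge M_R(q\mathbf 1_S).\]

Since $e^{mh}\le4^m$, changing one $\eta_x$ from 0 to 1 multiplies $Z_\eta$ by at most $4^m$. Under the law of $\eta$ weighted by $Z_\eta$, the probability that $\eta_x=1$, given all other coordinates, is thus at most $4^mq/(1-q)\le p$. Sampling the coordinates one at a time shows that this law is stochastically dominated by that of $\mathbf 1_W$. As $M_R$ is increasing,
\[\E\,M_R(\mathbf 1_W)\ge M_R(q\mathbf 1_S)\ge M_R^\kappa\ge M^\kappa>0.\]
Letting $R\to\infty$ proves Proposition~\ref{magnet}.

\begin{remark}
The periodic step explains the choice of $\mu$. We needed bond weights which are ferromagnetic, and which remain so when bonds are put in series. Poisson kernels have both properties.
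\end{remark}

\section{Rigidity in $d\ge3$}

We can now show that a single loop destroys rigidity. We begin with the link between magnetization and conditional fluctuations.

\textbf{Magnetization rules out rigidity}

Fix $W\subset\Z^3$. Put independent currents of law $\mu$ on all horizontal edges and on the vertical edges $\{x,x+e_3\}$ with $x\in W$. Put no current on the other edges. Let $D^W$ be the divergence of this current.

\begin{proposition}\label{atoms}
Almost surely, for every $j\in\Z$,
\[\P\big(D_0^W=j\ \big|\ D_x^W,\ x\ne0\big)\le\frac1{1+2M(\mathbf 1_W)}.\]
\end{proposition}

To see this, let $P(\nu)$ be the probability that $D^W$ equals $\nu$ on $B_R$. If $\theta$ vanishes outside $B_R$, then $\sum_x\theta_xD_x^W$ is the sum, over the edges $\{x,x+e_i\}$, of the current times $\theta_x-\theta_{x+e_i}$. By \eqref{char}, the characteristic function of $P$ is a positive multiple of $\exp H_{\mathbf 1_W}(\theta)$. Fourier inversion gives $P(\nu)=P(0)\langle\cos\nu\cdot\theta\rangle$. Let $\delta$ be the indicator of the origin. By \eqref{gin2},
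\[P(\nu+\delta)+P(\nu-\delta)=2P(0)\langle\cos(\nu\cdot\theta)\cos\theta_0\rangle\ge2M_R(\mathbf 1_W)P(\nu)\ge2M(\mathbf 1_W)P(\nu).\]
This is the stated bound with the conditioning restricted to $B_R\setminus\{0\}$. The proposition follows by martingale convergence as $R\to\infty$.

\textbf{A loop hides a positive density of currents}

Suppose that $\tau$ has a loop $y_0,\dots,y_{n-1}$. Choose an $L\times L$ square which contains these sites and all their neighbours. Cover every layer by the translates of this square under $L\Z^2$. Call one of these squares \emph{good} if, after translating it back,
\begin{enumerate}
\item each $y_j$ carries its tile of the loop, with $v_{y_j}=y_{j+1}-y_j$ and $\sigma_{y_j}=1$;
\item $\sigma=0$ at all other sites of the square;
\item $\chi_{y_0}=1$, and $\chi_{y_j}=0$ for $j\ne0$.
\end{enumerate}
The squares are good independently, with the same probability $p>0$. Let $W$ be the set of translates of $y_0$ in the good squares. It is a function of $V$ and has the form considered in Proposition~\ref{magnet}.

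For $x\in W$ let $\Gamma_x$ be the corresponding translate of the loop. The map $s$ permutes $\Gamma_x$ cyclically. By condition 2, no site outside $\Gamma_x$ has its successor in $\Gamma_x$. Define
\[\widetilde U_y=\begin{cases}U_y-U_x\pmod1&\text{if $y\in\Gamma_x$ for some $x\in W$,}\\ U_y&\text{otherwise.}\end{cases}\]
By \eqref{cipher}, the field $K$ is a function of $(V,\widetilde U)$. By condition 3, so is every current $J_{y,3}$ with $y\notin W$.

On the other hand, given $(V,\widetilde U)$, the variables $U_x$ with $x\in W$ are still independent and uniform, by the translation invariance of Lebesgue measure on the circle. So the currents $J_{x,3}=F(U_x)$, $x\in W$, and the horizontal currents are conditionally independent with law $\mu$. Given $(V,\widetilde U)$, the field $D$ is therefore distributed as $D^W$ plus a known field.

Let $\mathcal G$ be the $\sigma$-field generated by $V$, $\widetilde U$ and $(D_x)_{x\ne0}$. Take two copies of $(U,V,J)$ which are conditionally independent given $\mathcal G$. Build point processes $\Pi,\Pi'$ from them, using the same auxiliary uniform variables. Both have the law of $\Pi_\tau$, and they have the same markers. By Propositions~\ref{atoms} and~\ref{magnet},
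\[\P(D_0\ne D_0')\ge\E\left[\frac{2M(\mathbf 1_W)}{1+2M(\mathbf 1_W)}\right]>0.\]

Since $D$ and $D'$ agree off the origin, $Q$ and $Q'$ can differ only at the sites $je_1$, $j\ge1$. Along this ray they obey the same monotone recursion \eqref{queue}, so one of them stays at least as large as the other. By the law of large numbers the larger one eventually reaches 0, and from then on they agree. Thus $n$ and $n'$ differ at finitely many sites, and \eqref{count} telescopes to
\[\sum_x(n_x-n_x')=D_0-D_0'.\]
It follows that for some bounded cube $\L$, with positive probability, $\Pi$ and $\Pi'$ agree outside $\L$ and have different numbers of particles in $\L$. This is impossible if $N_\L$ is almost surely a function of the outside configuration. So $\Pi_\tau$ is not rigid, and the proof of the Theorem is complete.

\textbf{Undecidability}

The first assertion of the Corollary follows from (d) and \cite{K2}. The tile sets that have a loop can be listed, by trying all finite loops. If the remaining tile sets could be listed too, we could decide the loop problem by running both lists. This proves the second assertion.

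Finally, if $\tau$ has a loop, then ZFC proves that $\Pi_\tau$ is not rigid, by exhibiting the loop and applying the Theorem. So if ZFC is consistent, every $\Pi_\tau$ that it proves to be rigid is indeed rigid. If it proved this for all rigid $\Pi_\tau$, then listing its theorems would list exactly the rigid cases, which we have just excluded.

\begin{remark}
Whether $N_\L$ is an $L^2$ limit of affine functions of linear statistics of the outside configuration depends only on the first two correlation functions. By (c) and (d), the rigid $\Pi_\tau$ are therefore not linearly rigid.
\end{remark}

\begin{remark}
For systems with charges of both signs the deficits $Q$ are not needed. Put $|D_x|$ particles of charge $\mathrm{sign}(D_x)$ in the first compartment of the cell of $x$, and let the markers be neutral. The configuration in a cell then depends only on the i.i.d.\ data at that site and its nearest neighbours. The same proof, with $Q$ omitted, shows that the net charge is rigid exactly when $\tau$ has no loop. Charge rigidity is thus undecidable even for systems with a fixed finite range of dependence.
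\end{remark}

\section{Concluding remarks}

The mechanism behind the Theorem can be seen without any tiles. Let $W$ contain each site of $\Z^3$ independently with probability $p$, and regard $D^W$ as a system of charges. For $p=0$ the net charge is rigid, by the argument of Section~\ref{slab}. For every $p>0$ it is not, by Propositions~\ref{magnet} and~\ref{atoms}, even if $W$ is revealed. Unlike the transition of \cite{PS}, this one takes place at an exactly known point, where arbitrarily rare events decide the outcome. This is what allows an undecidable local question to control rigidity.

Our processes are artificial, and they are periodic rather than translation invariant. In the one component case their correlations decay exponentially but need not have finite range. We do not know whether number rigidity remains undecidable for finitely dependent one component processes. The proof would call for bounded currents, and for these the use of \eqref{gin2} in Proposition~\ref{atoms} breaks down.

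The Theorem does not exclude criteria for classes with more structure, such as Gibbs states or determinantal processes. Nor does it settle any individual natural example. For instance, we have not been able to decide whether the planar free Fermi gas is rigid; the physical arguments of \cite{Sa} suggest that it is not. What the Theorem shows is that in $d\ge3$ any complete and effective criterion needs structural assumptions beyond superhomogeneity and decay of correlations.

\end{document}
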